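\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}

\title{\bf Exact asymptotics for exponential functionals\\ of arbitrary L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the decay rate and the limiting coefficient of the expectation of $F(\int_0^te^{-\xi(u)}du)$, for functions $F$ with power decay and for every non-deterministic real L\'evy process $\xi$. No moment condition, Spitzer's condition, regularity of tails or non-lattice condition is needed. Four regimes occur, according to the position of the minimum of the Laplace exponent. The proof combines a convolution equation for the negative moments of the functional with a concentration inequality for the process given its terminal value. As an application, we obtain the asymptotics of the survival probability of a stable continuous-state branching process in an arbitrary L\'evy environment.
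\end{abstract}

\section{Introduction}

The exponential functional of a real L\'evy process $\xi=\{\xi(t):t\ge0\}$ is
\begin{equation}\label{A}
A_t=A_t(\xi)=\int_0^te^{-\xi(u)}du,\qquad 0\le t\le\infty .
\end{equation}
Survival probabilities of branching processes and tail probabilities of diffusions in random environments lead to the expectation
\begin{equation}\label{EF}
\P[F(A_t)],
\end{equation}
where $F$ is positive and decays like $z^{-\beta}$ at infinity. We are interested in its behavior as $t\to\infty$. Functionals with integrand $e^{-\alpha\xi(u)}$ are included, since $\alpha\xi$ is again a L\'evy process. Let $\Phi(\lambda)=\log\P[e^{\lambda\xi(1)}]$ and $\lambda_*=\sup\{\lambda\ge0:\Phi(\lambda)<\infty\}$.

Li and Xu (2018, Theorem~2.9) found five regimes for \eqref{EF} and identified the limiting coefficients; the rates were also obtained by Palau et al.\ (2016). The theorem of Li and Xu requires $\beta<\lambda_*$. Depending on the regime, it also requires that $\Phi$ be finite near the origin, that $\xi$ be non-lattice and that $F$ be Lipschitz away from zero. Later work replaced exponential moments by regularity assumptions. Patie and Savov (2018, Theorem~2.20) treated oscillating processes under Spitzer's condition, that is, convergence of $\P(\xi(t)<0)$. Xu (2021) treated processes with negative mean whose right tail is regularly varying, also in a local sense. Minchev and Savov (2023) removed the local assumption and asked whether the regular variation of the tail could be relaxed. For random walks, Xu (2023) described six regimes, using Spitzer's condition, attraction to a stable law or regularly varying tails in five of them. He listed the case $0<\lambda_*\le\beta$ as open for L\'evy processes.

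In this paper we show that no hypothesis on $\xi$ is needed, apart from excluding the trivial case $\xi(t)=at$. Let $\varrho$ be the point where $\Phi$ is minimal on $[0,\infty)$, and let $I$ and $S$ be the running infimum and supremum of $\xi$. For bounded, positive, continuous $F$ with $F(z)\sim Kz^{-\beta}$, the expectation \eqref{EF} is asymptotic to an explicit constant times
\[
\begin{array}{ll}
\P[e^{I(t)}] & \text{if }\varrho=0,\\[2pt]
t^{-1}\P(\xi(t)\ge0) & \text{if }0<\varrho<\beta,\\[2pt]
\P[e^{\beta\xi(t)-S(t)}] & \text{if }\varrho=\beta,\\[2pt]
e^{t\Phi(\beta)} & \text{if }\varrho>\beta .
\end{array}
\]
For lattice processes the second line gives the order of magnitude, and we provide a different exact equivalent which allows for periodic oscillations. The last line is due to Li and Xu (2018); there we only weaken the condition on $F$ at the origin. In all regimes $F$ may be unbounded at the origin, with the optimal range of exponents up to the endpoint. We also show that the power decay of $F$ cannot be relaxed in the first regime, and that the rate there need not be regularly varying.

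Our starting point is an identity of Spitzer's type for $\P[A_t^{-s}]$. It is a form of the Mellin transform formula of Patie and Savov (2018, Theorem~2.4), whose connection with potential measures was developed by Minchev and Savov (2023); see also Alili et al.\ (2014) for subordinators. We use it as a convolution equation in time, much as Vatutin and Wachtel (2009) used the classical identity. The main new ingredient is Lemma~\ref{conc}. It says that, up to an exponentially small error, the conditional probability given $\xi(t)$ that $\xi(u)$ is near the origin is at most of order $(u\wedge(t-u))^{-1/2}$. It follows that the subexponential estimates needed to solve the convolution equation hold automatically. Estimates of this kind are usually derived from assumptions on the tails; see, e.g., Denisov and Shneer (2013).

The main theorem is stated in Section~2. It is proved in Section~3 for $\varrho=0$ and in Section~4 for $\varrho>0$. Section~5 contains the application to continuous-state branching processes in random environment (CBRE-processes).

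\section{Asymptotics of exponential functionals}

Throughout, $\xi$ is a real L\'evy process starting from $0$ which is not deterministic. The symbol $\P$ denotes both probability and expectation, and $C,c$ are positive constants which may change from line to line. Convolutions are taken on $[0,\infty)$.

The function $\Phi:\R\to(-\infty,\infty]$ is lower semicontinuous, and strictly convex where finite. If $\P(\xi(1)>0)>0$, it has a unique minimizer $\varrho$ on $[0,\infty)$. Otherwise it is finite and strictly decreasing on $[0,\infty)$, and we put $\varrho=\infty$. In both cases $\varrho\le\lambda_*$. When $\Phi(\theta)<\infty$, the Esscher transform $\P^{(\theta)}$ has density $e^{\theta\xi(t)-t\Phi(\theta)}$ on $\sigma(\xi(u):u\le t)$. Under it, $\xi$ is a L\'evy process with Laplace exponent $\Phi(\theta+\cdot)-\Phi(\theta)$.

Put $\hat A_t=\hat A_t(\xi)=e^{\xi(t)}A_t(\xi)$. By time reversal,
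\begin{equation}\label{dual}
(A_t(\xi),\hat A_t(\xi))\overset{d}{=}(\hat A_t(-\xi),A_t(-\xi)).
\end{equation}
Hence, if $\Phi(\theta)<\infty$,
\begin{equation}\label{tilt}
\P[A_t^{-\theta}]=e^{t\Phi(\theta)}\P^{(\theta)}[A_t(-\xi)^{-\theta}].
\end{equation}

For $\gamma>0$ define the positive continuous functions
\[
w_\gamma(t)=\P[e^{\gamma I(t)}],\qquad v_\gamma(t)=\P[e^{\gamma(\xi(t)\wedge0)}],\qquad p_\gamma(t)=\P[e^{-\gamma|\xi(t)|}],
\]
and omit the index when $\gamma=1$. Independence of the increments gives
\begin{equation}\label{super}
w(t+u)\ge w(t)w(u),\qquad p_\gamma(t+u)\ge p_\gamma(t)p_\gamma(u).
\end{equation}
We shall use Spitzer's identity, valid for every L\'evy process (Sato, 1999, Section~45):
\begin{equation}\label{spitzer}
\int_0^\infty e^{-qt}w_\gamma(t)dt=\exp\Big\{\int_0^\infty\big(e^{-qt}v_\gamma(t)-e^{-t}\big)\frac{dt}t\Big\},\qquad q>0.
\end{equation}
This integral and the similar ones below converge at the origin because $\P[|\xi(t)|\wedge1]=O(\sqrt t)$. Differentiating in $q$ and inverting, we get
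\begin{equation}\label{voltw}
tw(t)=(v*w)(t).
\end{equation}

For the exponential functional, the role of $e^{s(x\wedge0)}$ is played by
\[
g_s(x)=\frac{e^{sx}-e^x}{1-e^x}=\frac{\int_s^1e^{rx}dr}{\int_0^1e^{rx}dr},\qquad g_s(0)=1-s .
\]
For $0<s<1$ it is elementary that
\begin{equation}\label{g}
(1-s)e^{s(x\wedge0)}\le g_s(x)\le e^{s(x\wedge0)},\qquad 1-g_s(x)=g_{1-s}(-x),\qquad |(\log g_s)'|\le1.
\end{equation}

\begin{lemma}\label{mom}
{\rm(1)} Let $\delta>0$ satisfy $\P(\sup_{u\le\delta}|\xi(u)|\le1/2)\ge1/2$. Then
\[
\P[A_t^{-s}]\le\frac1{1-s}\Big(\frac{2e}{t\wedge\delta}\Big)^s,\qquad t>0,\ 0<s<1.
\]
{\rm(2)} We have $\P[A_t^{-b}]<\infty$ for $t>0$ and $0<b<1+\lambda_*$.
\end{lemma}

\begin{proof}
(1) For $u\le\delta$ let $a=\P(S(u)>1)$. Considering $\lfloor\delta/u\rfloor$ consecutive intervals of length $u$, we get $(1-a)^{\lfloor\delta/u\rfloor}\ge1/2$, so $a\le2u/\delta$. If $u\le t$ and $A_t<u/e$, then $S(u)>1$. Thus $\P(A_t<z)\le2ez/(t\wedge\delta)$ for all $z>0$, which gives the bound.

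(2) By (1), it suffices to treat $b=1+\lambda$ with $\lambda>0$ and $\Phi(\lambda)<\infty$. Jensen's inequality gives $A_t^{-\lambda}\le t^{-\lambda-1}\int_0^te^{\lambda\xi(u)}du$, so $\P[A_t^{-\lambda}]<\infty$. Write $B_u=A_u(-\xi)$. By \eqref{dual} and \eqref{tilt},
\[
\int_t^\infty e^{-u\Phi(\lambda)}\P[A_u^{-\lambda-1}]du=\P^{(\lambda)}\Big[\int_t^\infty e^{\xi(u)}B_u^{-\lambda-1}du\Big]\le\frac1\lambda\P^{(\lambda)}[B_t^{-\lambda}]<\infty .
\]
The claim follows, as $t>0$ is arbitrary and $A_u$ increases in $u$.
\end{proof}

\begin{lemma}\label{reduce}
Suppose that $\lambda_*>0$, $0<i<1+\lambda_*$ and $j\ge0$. For every sufficiently small $\gamma>0$ there is a constant $C$ such that
\[
\P[A_{t+1}^{-i}\hat A_{t+1}^{-j}]\le C\,\P[A_t^{-\gamma}\hat A_t^{-j}],\qquad t>0.
\]
\end{lemma}

\begin{proof}
Let $\xi'(u)=\xi(1+u)-\xi(1)$. Then $A_{t+1}\ge A_1$, $A_{t+1}\ge e^{-\xi(1)}A_t(\xi')$ and $\hat A_{t+1}\ge\hat A_t(\xi')$. For $\gamma<i$ the inequality therefore holds with $C=\P[A_1^{\gamma-i}e^{\gamma\xi(1)}]$. This is finite for small $\gamma$ by H\"older's inequality and Lemma~\ref{mom}(2).
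\end{proof}

We now give a direct proof of the formula of Patie and Savov in the form that we need.

\begin{proposition}\label{ident}
For $0<s<1$ and $q>0$,
\begin{equation}\label{lap}
\int_0^\infty e^{-qt}\P[A_t^{-s}]dt=\Gamma(1-s)\exp\Big\{\int_0^\infty\big(e^{-qt}\P[g_s(\xi(t))]-(1-s)e^{-t}\big)\frac{dt}t\Big\}.
\end{equation}
Consequently,
\begin{equation}\label{volt}
t\,\P[A_t^{-s}]=\int_0^t\P[A_u^{-s}]\,\P[g_s(\xi(t-u))]du,\qquad t>0.
\end{equation}
\end{proposition}

\begin{proof}
First let $\xi$ be a compound Poisson process with rate $\lambda$ and finitely many jump sizes. Let $(Z_n)$ be its embedded random walk, and let $(E_j)$ be standard exponential variables, independent of each other and of the walk. For $r>-1$ put
\[
h_n(r)=\frac1{\Gamma(1+r)}\P\Big[\Big(\sum_{j=0}^nE_je^{-Z_j}\Big)^r\Big].
\]
If $r\ge0$ is an integer, the multinomial formula gives
\[
h_n(r)=\sum_{r\ge l_1\ge\dots\ge l_n\ge0}\phi(l_1)\cdots\phi(l_n),\qquad \phi(l)=\P[e^{-lZ_1}].
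\]
Since $\sum_{l=0}^re^{-lx}=g_{-r}(x)$, we have, as formal power series,
\begin{equation}\label{series}
\sum_{n\ge0}h_n(r)\zeta^n=\prod_{l=0}^r\frac1{1-\zeta\phi(l)}=\exp\Big\{\sum_{n\ge1}\frac{\zeta^n}n\P[g_{-r}(Z_n)]\Big\}.
\end{equation}
As functions of $r>-1$, the coefficients of $\zeta^n$ in the first and last expressions are finite linear combinations of functions $r^ke^{ar}$ with $a$ real. For $h_n$ this holds because, by partial fractions, the density of $\sum_jE_je^{-Z_j}$ is a finite linear combination of gamma densities with integer shapes. A non-zero combination of this kind has no large zeros. Hence the first and last expressions in \eqref{series} agree for all $r>-1$.

Take $r=-s$ and $\zeta=\lambda/(q+\lambda)$; the series converge since $0<g_s\le1$. At an independent exponential time of rate $q$, the functional has the law of $(q+\lambda)^{-1}\sum_{j=0}^NE_je^{-Z_j}$, where $N$ is independent and $\P(N=n)=(1-\zeta)\zeta^n$. So the left side of \eqref{lap} equals
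\[
\Gamma(1-s)(q+\lambda)^{s-1}\exp\Big\{\sum_{n\ge1}\frac{\zeta^n}n\P[g_s(Z_n)]\Big\}.
\]
Conditioning on the number of jumps up to time $t$ shows that this is also the right side.

In general, choose processes $\xi_n$ of the above type with $\xi_n(1)\to\xi(1)$ in law. Then $\xi_n\to\xi$ in law in the Skorokhod space (Jacod and Shiryaev, 2003, Corollary~VII.3.6). In particular $A_t(\xi_n)\to A_t(\xi)$ in law, and Lemma~\ref{mom}(1) holds with the same $\delta$ for all large $n$. That lemma provides uniform integrability, by using an exponent in $(s,1)$, as well as domination in $t$. So the left sides of \eqref{lap} converge. The ratio of the right sides at $q$ and $q'$ is
\[
\exp\Big\{\int_0^\infty(e^{-qt}-e^{-q't})\P[g_s(\xi_n(t))]\frac{dt}t\Big\},
\]
which converges by dominated convergence. Thus \eqref{lap} holds for $\xi$ up to a factor independent of $q$.

As $t\downarrow0$ we have $A_t/t\to1$ a.s., so $t^s\P[A_t^{-s}]\to1$ by Lemma~\ref{mom}(1). Also $\P[g_s(\xi(t))]=1-s+O(\sqrt t)$. Both sides of \eqref{lap} are therefore asymptotic to $\Gamma(1-s)q^{s-1}$ as $q\to\infty$, and the factor is $1$. Finally, differentiating \eqref{lap} in $q$ gives \eqref{volt}, both sides of which are continuous in $t>0$.
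\end{proof}

\noindent\textbf{General Assumption.} \textit{We fix $\beta>0$ and a strictly positive, locally bounded Borel function $F$ on $(0,\infty)$ such that $F(z)=O(z^{-\beta_0})$ as $z\to0$ for some $\beta_0<1+\lambda_*$.}

\begin{condition}\label{cA}
$F$ is continuous and $F(z)=O(z^{-\beta})$ as $z\to\infty$.
\end{condition}

\begin{condition}\label{cB}
$z^\beta F(z)\to K\in(0,\infty)$ as $z\to\infty$.
\end{condition}

We call $\xi$ \textit{non-lattice} if $|\P[e^{i\lambda\xi(1)}]|<1$ for all $\lambda\ne0$. Our main result is the following.

\begin{theorem}\label{main}
The following hold as $t\to\infty$, and all the coefficients are finite and strictly positive.
\begin{enumerate}
\item[\rm(1)] Suppose that $\varrho=0$. There is a unique measure $\mu$ on $(0,\infty)$ whose transform $M(s)=\int z^{-s}\mu(dz)$ satisfies
\begin{equation}\label{M}
M(s)=\Gamma(1-s)\exp\Big\{\int_0^\infty\Big(\P\big[g_s(\xi(t))-e^{\xi(t)\wedge0}\big]+se^{-t}\Big)\frac{dt}t\Big\},\qquad 0<s<1.
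\end{equation}
The transform is finite for $0<s<1+\lambda_*$. Under Condition~\ref{cA},
\[
\P[F(A_t)]\sim\P[e^{I(t)}]\int F\,d\mu .
\]
\end{enumerate}
If $0<\varrho<\infty$, part {\rm(1)} applies to both $\xi$ and $-\xi$ under $\P^{(\varrho)}$. Denote the resulting measures by $\mu_\varrho,\hat\mu_\varrho$ and their transforms by $M_\varrho,\hat M_\varrho$.
\begin{enumerate}
\item[\rm(2)] Suppose that $0<\varrho<\beta$ and Condition~\ref{cA} holds. Then
\begin{equation}\label{weak}
\P[F(A_t)]\sim\frac1t\P[G(\xi(t))],\qquad G(x)=c(\varrho)\iint F(y+e^{-x}z)\mu_\varrho(dy)\hat\mu_\varrho(dz),
\end{equation}
where
\[
c(\varrho)=\exp\Big\{\int_0^\infty\big(\P^{(\varrho)}[e^{-|\xi(t)|}]-e^{-t}\big)\frac{dt}t\Big\}.
\]
The ratio $t\P[F(A_t)]/\P(\xi(t)\ge0)$ is bounded away from $0$ and $\infty$ for large $t$. If $\xi$ is non-lattice, it converges to
\begin{equation}\label{D}
D(F)=\varrho\,c(\varrho)\hat M_\varrho(\varrho)\int\mu_\varrho(dy)\int_0^\infty F(y+z)z^{\varrho-1}dz .
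\end{equation}

\item[\rm(3)] Suppose that $\varrho=\beta$ and Condition~\ref{cB} holds. Then
\[
\P[F(A_t)]\sim K\hat M_\beta(\beta)\,e^{t\Phi(\beta)}\P^{(\beta)}[e^{-S(t)}].
\]

\item[\rm(4)] Suppose that $\beta<\varrho\le\infty$ and Condition~\ref{cB} holds. Then
\[
\P[F(A_t)]\sim K\,\P^{(\beta)}[A_\infty(-\xi)^{-\beta}]\,e^{t\Phi(\beta)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Regime (1) contains every process that oscillates or drifts to $+\infty$, and every process without positive exponential moments. It thus includes the first two regimes of Li and Xu (2018) and the settings of the limit theorems of Patie and Savov (2018), Xu (2021) and Minchev and Savov (2023). In regimes (2) and (3) we may have $\varrho=\lambda_*$, and then $\xi$ may have negative mean or infinite variance under $\P^{(\varrho)}$. Regimes (1)--(3) cover the case $0<\lambda_*\le\beta$ raised by Xu (2023).
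\end{remark}

We shall use the continuity theorem for two-sided Laplace transforms in the following standard form. Let $\Pi_n$ be measures on $\R^d$ whose transforms converge to a finite limit on a non-empty open set. Then $\Pi_n$ converges vaguely to the unique measure $\Pi$ having that limit as its transform there. Suppose also that the transforms are bounded in $n$ at each point of an open set $U$. Then, by uniform integrability, $\int f\,d\Pi_n$ converges to the finite limit $\int f\,d\Pi$ for every continuous $f$ dominated by a finite combination of exponentials with parameters in $U$. We apply this to $\log A_t$ and to $(\log A_t,\xi(t))$.

\section{L\'evy processes with $\varrho=0$}

In this section we prove Theorem~\ref{main}(1). The first two lemmas hold for any value of $\varrho$.

Let $\mathscr H_L$ be the translation invariant class of functions $h:\R\to(0,1]$ such that $\log h$ is $L$-Lipschitz. Let $\G$ be the closed subgroup of $\R$ generated by the differences of points in the support of $\xi(1)$. Then $\G\neq\{0\}$, and $\G=\R$ if $\xi$ is non-lattice. The next lemma is a version of the ratio limit theorems of Chung and Erd\H{o}s (1951) and Stone (1967), proved by a classical large deviation argument.

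\begin{lemma}\label{ratio}
Fix $L,\epsilon,u>0$, a point $x$ in the support of $\xi(u)$, and $d\in\G$. There are $C,c>0$ such that, for all $h\in\mathscr H_L$ and $t\ge0$,
\begin{align}
\big|\P[h(\xi(t)+x)]-\P[h(\xi(t+u))]\big|&\le\epsilon\P[h(\xi(t+u))]+Ce^{-ct},\label{r1}\\
\big|\P[h(\xi(t)+d)]-\P[h(\xi(t))]\big|&\le\epsilon\P[h(\xi(t))]+Ce^{-ct}.\label{r2}
\end{align}
\end{lemma}

\begin{proof}
Let $B=(x-\delta,x+\delta)$, $a=\P(\xi(u)\in B)>0$ and $n=\lfloor t/u\rfloor+1$. Let $N$ be the proportion of the increments $\xi(ju)-\xi((j-1)u)$, $1\le j\le n$, which lie in $B$. By exchangeability,
\[
\P[h(\xi(t+u));\xi(u)\in B]=\P[h(\xi(t+u))N].
\]
The left side is within a factor $e^{\pm L\delta}$ of $a\P[h(\xi(t)+x)]$. By Hoeffding's inequality, $|N-a|\le\delta a$ outside an event of probability at most $2e^{-2n\delta^2a^2}$. Taking $\delta$ small gives \eqref{r1}.

Consider the set of $d\in\R$ for which \eqref{r2} holds for every $\epsilon$ with suitable constants. It is a group by translation invariance of $\mathscr H_L$, and it is closed by the Lipschitz property. By \eqref{r1} with $u=1$, it contains the differences of points in the support of $\xi(1)$. So it contains $\G$.
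\end{proof}

\begin{lemma}\label{conc}
For each $\gamma>0$ there are $C,c>0$ such that, for all Borel $h:\R\to[0,1]$ and $0<u<t$,
\[
\P[e^{-\gamma|\xi(u)|}h(\xi(t))]\le\frac{C}{\sqrt{u\wedge(t-u)}}\P[h(\xi(t))]+Ce^{-ct}.
\]
In particular, $p_\gamma(u)\le Cu^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume that $k=\lfloor u\wedge(t-u)\rfloor\ge2$. Cut each of $[0,u]$ and $[u,t]$ into unit intervals and one shorter remainder. Let $X_1,\dots,X_n$ be the increments over the unit intervals, so that $n\ge(t-2)\vee2k$.

Choose $x_-<x_+$ and $a>0$ with $\P(\xi(1)\le x_-)\ge2a$ and $\P(\xi(1)\ge x_+)\ge2a$. Call $X_i$ \textit{low} if $X_i\le x_-$ and \textit{high} if $X_i\ge x_+$. Let $n_-$ and $n_+$ be the numbers of low and high increments. The event $E=\{n_-\wedge n_+\ge an\}$ satisfies $\P(E^c)\le2e^{-2a^2n}$. Let $\mathscr G$ be generated by the order statistics of the $X_i$ and the increments over the two remainders. Then $E$ and $\xi(t)$ are $\mathscr G$-measurable, and given $\mathscr G$ the $X_i$ are in uniformly random order.

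Fix $k$ disjoint pairs of unit intervals, each pair having one member on either side of $u$. Call a pair \textit{mixed} if it carries one low and one high increment, and let $N$ be the number of mixed pairs. Given $\mathscr G$, a pair is mixed with probability $r=2n_-n_+/(n(n-1))$. Two given pairs are both mixed with probability
\[
\frac{4n_-(n_--1)n_+(n_+-1)}{n(n-1)(n-2)(n-3)}\le r^2+\frac Cn .
\]
So $N$ has conditional mean $kr$ and conditional variance at most $Ck$. On $E$ we have $r\ge2a^2$, and Chebyshev's inequality yields
\begin{equation}\label{N}
\P[(1+N)^{-1/2}\,|\,\mathscr G]\le Ck^{-1/2}\quad\text{on }E.
\end{equation}

Now condition also on the unpaired increments and on the unordered values in each pair. Then $\xi(u)$ has the law of a constant plus $\sum_{i=1}^k\varepsilon_i\Delta_i$. Here the $\varepsilon_i$ are independent and uniform on $\{0,1\}$, and at least $N$ of the constants $\Delta_i$ are at least $x_+-x_-$. By the Littlewood--Offord inequality of Erd\H{o}s (1945), such a sum lies in a given open interval of length $x_+-x_-$ with probability at most
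\[
2^{-N}\binom N{\lfloor N/2\rfloor}\le(1+N)^{-1/2}.
\]
Covering $\R$ by such intervals and using \eqref{N}, we get $\P[e^{-\gamma|\xi(u)|}\,|\,\mathscr G]\le Ck^{-1/2}$ on $E$. Multiplying by $h(\xi(t))$ and taking expectations proves the inequality. For the last assertion take $h=1$ and $t=2u$.
\end{proof}

The lemma will be combined with the following bound, obtained by splitting the integral at $t/2$:
\begin{equation}\label{int}
\int_R^t\frac{du}{u\sqrt{u\wedge(t-u)}}\le\frac5{\sqrt R},\qquad t\ge R>0.
\end{equation}

\begin{lemma}\label{v}
Suppose that $\varrho=0$, and let $\gamma,u>0$. As $t\to\infty$,
\[
v(t)=e^{-o(t)},\qquad p_\gamma(t)=o(v(t)),\qquad v_\gamma(t)\sim v(t)\sim v(t+u).
\]
Moreover,
\begin{equation}\label{pv}
\int_R^tp_\gamma(r)v(t-r)\frac{dr}r\le CR^{-1/2}v(t),\qquad t\ge R>0.
\end{equation}
If $\Phi\ge0$ on all of $\R$, then also $p_\gamma(t)=e^{-o(t)}$.
\end{lemma}

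\begin{proof}
Cram\'er's theorem on $\R$ needs no moment assumption (Dembo and Zeitouni, 1998, Theorem~2.2.3). It gives
\[
\liminf_{n\to\infty}n^{-1}\log\P(|\xi(n)|<\epsilon n)\ge\inf_{\R}\Phi,\qquad\epsilon>0.
\]
If $\Phi\ge0$ on $\R$, this and \eqref{super} show that $v_\gamma(t)\ge p_\gamma(t)=e^{-o(t)}$. Otherwise $\Phi(\lambda)<0$ for some $\lambda<0$, so $\P(\xi(t)\le0)\le e^{t\Phi(\lambda)}\to0$ and $v_\gamma(t)\to1$. In both cases $v_\gamma(t)=e^{-o(t)}$.

Take $d>0$ in $\G$. We have $\sum_{j\ge1}e^{-\gamma|y-jd|}\le Ce^{\gamma(y\wedge0)}$. By \eqref{r2}, for every fixed integer $J$,
\[
\tfrac12Jp_\gamma(t)\le Cv_\gamma(t)+o(v_\gamma(t)),
\]
where $C$ does not depend on $J$. Thus $p_\gamma=o(v_\gamma)$. Since $0\le v_\gamma(t)-\P(\xi(t)\ge0)\le p_\gamma(t)$, we obtain $v_\gamma(t)\sim\P(\xi(t)\ge0)\sim v(t)$. For fixed $x$ we have $|e^{(y+x)\wedge0}-e^{y\wedge0}|\le Ce^{-|y|}$, so \eqref{r1} gives $v(t+u)\sim v(t)$.

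Finally,
\[
e^{-\gamma|x|}e^{\gamma(y\wedge0)/2}\le e^{-\gamma|x|/2}e^{\gamma((x+y)\wedge0)/2}.
\]
Take $x=\xi(r)$ and $y=\xi(t)-\xi(r)$, and apply Lemma~\ref{conc}. The ratio $v_{\gamma/2}/v$ is bounded above and below on $[0,\infty)$, and $e^{-ct}\le Ct^{-1/2}v(t)$. Hence $p_\gamma(r)v(t-r)\le C(r\wedge(t-r))^{-1/2}v(t)$, and \eqref{pv} follows from \eqref{int}.
\end{proof}

\begin{lemma}\label{w}
Suppose that $\varrho=0$, and let $\gamma,u>0$. Then $w(t+u)\sim w(t)$ as $t\to\infty$, and
\[
\lim_{R\to\infty}\sup_{t\ge R}\frac1{w(t)}\int_R^tp_\gamma(r)w(t-r)\frac{dr}r=0 .
\]
\end{lemma}

\begin{proof}
Given $\epsilon\in(0,1)$, choose $R$ such that $v(r+u)\ge(1-\epsilon)v(r)$ for $r\ge R$. By \eqref{voltw} and \eqref{super},
\[
(t+u)w(t+u)\ge(1-\epsilon)\int_R^tv(r)w(t-r)dr\ge(1-\epsilon)\Big(t-\frac R{w(R)}\Big)w(t).
\]
Since $w$ decreases, the first assertion follows. For the second, write $t=r+(t-r)$ and apply \eqref{voltw} to $(t-r)w(t-r)$. This gives
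\[
t\int_R^tp_\gamma(r)w(t-r)\frac{dr}r=\int_R^t\Big(p_\gamma(y)+\int_R^yp_\gamma(r)v(y-r)\frac{dr}r\Big)w(t-y)dy .
\]
By Lemma~\ref{v} the bracket is at most $\epsilon_Rv(y)$, where $\epsilon_R\to0$ as $R\to\infty$. By \eqref{voltw} again, the right side is at most $\epsilon_R\,tw(t)$.
\end{proof}

In particular $w(t)=e^{-o(t)}$, so \eqref{super} gives
\begin{equation}\label{wshift}
w(t-u)\le w(t)/w(u)\le Ce^{u/2}w(t),\qquad 0\le u\le t.
\end{equation}
The next step is in the spirit of Chover et al.\ (1973).

\begin{lemma}\label{exp}
Suppose that $\varrho=0$. Let $f$ be integrable on $(0,\infty)$, with $|f(u)|\le C(p_\gamma(u)/u+e^{-u})$ for $u\ge1$ and some $\gamma>0$. Then $W_f=w+\sum_{n\ge1}f^{*n}*w/n!$ is bounded and continuous, and
\[
\lim_{t\to\infty}W_f(t)/w(t)=\exp\Big\{\int_0^\infty f(u)du\Big\}.
\]
\end{lemma}

\begin{proof}
The series converges uniformly, so $W_f$ is bounded and continuous. By Lemma~\ref{w} and \eqref{wshift}, the quantity $w(t)^{-1}\int_R^t|f(u)|w(t-u)du$ tends to $0$ as $R\to\infty$, uniformly in $t\ge R$. For $u\le R$, the ratio $w(t-u)/w(t)$ is bounded and tends to $1$.

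It follows that $|f|*w\le C_1w$ for some $C_1$. It also follows that $(f*\psi)/w\to a\int f$ whenever $\psi/w$ is bounded and tends to $a$. By induction, $(f^{*n}*w)/w$ is bounded in absolute value by $C_1^n$ and tends to $(\int f)^n$. Now sum over $n$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Fix $0<s<1$, let $M(s)$ denote the right side of \eqref{M}, and put
\[
m(t)=\P[A_t^{-s}],\qquad f(t)=\frac{\P[g_s(\xi(t))]-v(t)+se^{-t}}t,\qquad\varphi(t)=\frac{t^{s-1}e^{-t}}{\Gamma(s)}.
\]
By \eqref{g}, $|g_s(x)-e^{x\wedge0}|\le e^{-\gamma|x|}$ with $\gamma=s\wedge(1-s)$. Also $f(t)=O(t^{-1/2})$ at the origin, and $p_\gamma(t)\le Ct^{-1/2}$. So Lemma~\ref{exp} applies to $f$. The Laplace transform of $\varphi$ is
\[
(1+q)^{-s}=\exp\Big\{s\int_0^\infty(e^{-(1+q)t}-e^{-t})\frac{dt}t\Big\}.
\]
By \eqref{spitzer} and \eqref{lap}, the functions $m*\varphi$ and $\Gamma(1-s)W_f$ have the same Laplace transform. They are continuous on $(0,\infty)$, hence equal. Therefore $(m*\varphi)(t)/w(t)\to M(s)$.

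As $m$ decreases, $m(t)\int_0^t\varphi\le(m*\varphi)(t)$. So $\limsup m/w\le M(s)$, and $m\le Cw$ on $[1,\infty)$. Conversely, for $t\ge1$, splitting the convolution at $R$ and $t+R-1$ and using \eqref{wshift} gives
\[
(m*\varphi)(t+R)\le m(t)+Cw(t+R)\int_R^\infty e^{u/2}\varphi(u)du+\varphi(t+R-1)\int_0^1m(u)du .
\]
Divide by $w(t+R)\sim w(t)$, and let $t\to\infty$ and then $R\to\infty$. We conclude that $m(t)/w(t)\to M(s)$.

By the continuity theorem, $\P(A_t\in\cdot)/w(t)$ converges vaguely to a measure $\mu$, uniquely determined by \eqref{M}. If $1\le b<1+\lambda_*$, Lemma~\ref{reduce} with $j=0$ gives $\P[A_t^{-b}]=O(w(t))$. This bound thus holds for all $b\in(0,1+\lambda_*)$, and the transform of $\mu$ is finite on that interval. Under Condition~\ref{cA} we have $F(z)\le C(z^{-b_1}+z^{-b_2})$ with $b_1,b_2$ in the interval. Hence $\P[F(A_t)]/w(t)\to\int F\,d\mu<\infty$. The limit is positive because $\mu\ne0$.
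\end{proof}

\begin{remark}
The rate $w$ is that of the first passage probabilities. Indeed, \eqref{spitzer} shows that $w_\gamma=W_f$ for $f(t)=(v_\gamma(t)-v(t))/t$. By Lemma~\ref{exp}, $w_\gamma(t)/w(t)\to\exp\int f=\hat\kappa(1)/\hat\kappa(\gamma)$, where $\hat\kappa$ is the Laplace exponent of the descending ladder height process. If $\hat V$ is the renewal function of that process, the continuity theorem gives
\[
\P(I(t)\ge-x)\sim\hat\kappa(1)\hat V(x)w(t)
\]
at every continuity point $x>0$ of $\hat V$.
\end{remark}

We close the section by showing that the growth conditions on $F$ are sharp.

\begin{proposition}\label{sharp}
{\rm(1)} If $b>1+\lambda_*$, then $\P[A_t^{-b}]=\infty$ for all $t>0$.

{\rm(2)} Let $F$ be bounded, positive and decreasing, and not $O(z^{-\beta})$ at infinity for any $\beta>0$. Then there is a L\'evy process with $\varrho=0$ for which $\limsup_{t\to\infty}\P[F(A_t)]/w(t)=\infty$.
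\end{proposition}

\begin{proof}
(1) This is known from Patie and Savov (2018), and the argument is short. The L\'evy measure $\nu$ satisfies $\int_{(1,\infty)}e^{(b-1)x}\nu(dx)=\infty$. Suppose that exactly one jump larger than $1$ occurs in $[0,t]$, with size $x$ and before time $te^{-x}$. If the process without this jump stays above $-R$, then $A_t\le2te^{R-x}$. Taking $R$ large, we get $\P[A_t^{-b}]\ge c\int_{(1,\infty)}e^{(b-1)x}\nu(dx)$.

(2) Let $\xi(t)+t$ be compound Poisson with L\'evy measure $\sum_{j\ge1}x_j^{-2}\delta_{x_j}$, where the $x_j\ge4^j$ will be chosen inductively. Then $\varrho=\lambda_*=0$ and $A_t\le e^t$. Let $w^{[n]}$ be the function $w$ for the process with only the first $n$ atoms. That process has negative mean and bounded jumps, so $w^{[n]}$ decays exponentially. Hence there is $t_n\ge n$ with $w^{[n]}(t_n)\le F(e^{t_n})/n$. Require $x_j^2\ge2^jnt_n/F(e^{t_n})$ for all $j>n$. Then
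\[
w(t_n)\le w^{[n]}(t_n)+t_n\sum_{j>n}x_j^{-2}\le\frac2nF(e^{t_n})\le\frac2n\P[F(A_{t_n})].\qedhere
\]
\end{proof}

For $F(z)=\exp\{-\sqrt{\log(1+z)}\}$ this construction gives $w(t_n)\le2e^{-\sqrt{t_n}}$. On the other hand, a jump of size $x_j$ in $[0,1]$ shows that $w(x_j)\ge cx_j^{-2}$. So the rate in Theorem~\ref{main}(1) can alternate between polynomial and faster than polynomial decay.

\section{L\'evy processes with $\varrho>0$}

Except in the proof of regime (4), we assume in this section that $0<\varrho<\infty$. Write $\Q=\P^{(\varrho)}$. \textit{The functions $p_\gamma$ and $p$ are now computed under $\Q$.} By convexity, $\varrho$ minimizes $\Phi$ on all of $\R$, so the Laplace exponent under $\Q$ is non-negative on $\R$. The results of Section~3 therefore apply to both $\xi$ and $-\xi$ under $\Q$. The value of $\lambda_*$ becomes $\lambda_*-\varrho$ for the first process, and is at least $\varrho$ for the second.

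Let $\mathscr E$ be the class of continuous functions on $\R$ which are $O(e^{-\gamma|x|})$ for some $\gamma>0$. Put $\ell_t=\Q(\xi(t)\in\cdot)/p(t)$.

\begin{lemma}\label{p}
For each $\gamma>0$ the ratio $p_\gamma/p$ is bounded above and below on $[0,\infty)$, and
\begin{equation}\label{pp}
\int_R^tp(u)p(t-u)\frac{du}u\le CR^{-1/2}p(t),\qquad t\ge R>0.
\end{equation}
Every sequence tending to infinity has a subsequence $(t_n)$ for which there is a non-zero $\G$-invariant Radon measure $\ell$ with
\begin{equation}\label{ell}
\int f\,d\ell_{t_n}\to\int f\,d\ell\in\R,\qquad f\in\mathscr E.
\end{equation}
Along it, for $h\in\mathscr E\cap\mathscr H_L$, $u>0$ and any $y$ in the support of $\xi(u)$,
\begin{equation}\label{shift}
\Q[h(\xi(t_n-u))]/p(t_n)\to\int h(x-y)\ell(dx).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{v} we have $p_\gamma(t)=e^{-o(t)}$, so the exponential errors in Lemmas~\ref{ratio} and~\ref{conc} are negligible. Let $\gamma,\gamma'>0$. Take $d>0$ in $\G$ and $\epsilon>0$ with $1+\epsilon<e^{\gamma d}$. Iterating \eqref{r2} for $\pm d$ gives
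\[
\Q[e^{-\gamma'|\xi(t)-jd|}]\le(1+\epsilon)^{|j|}\big(p_{\gamma'}(t)+C|j|e^{-ct}\big),\qquad j\in\mathbb Z.
\]
Since $e^{-\gamma|x|}\le C\sum_je^{-\gamma|j|d}e^{-\gamma'|x-jd|}$, we get $p_\gamma\le Cp_{\gamma'}$. This proves the first assertion.

Next, $e^{-|x|}e^{-|y|}\le e^{-|x|/2}e^{-|x+y|/2}$. So Lemma~\ref{conc} gives $p(u)p(t-u)\le C(u\wedge(t-u))^{-1/2}p(t)$, and \eqref{pp} follows from \eqref{int}.

We have $\sup_t\int e^{-\gamma|x|}\ell_t(dx)<\infty$ for every $\gamma>0$. Vague compactness then gives \eqref{ell}, with $\int e^{-|x|}\ell(dx)=1$. By \eqref{r2}, $\int h(x+d)\ell(dx)=\int h\,d\ell$ for all $d\in\G$, $L>0$ and $h\in\mathscr E\cap\mathscr H_L$. The linear span of these functions contains all compactly supported Lipschitz functions, so $\ell$ is $\G$-invariant. Finally, \eqref{shift} follows from \eqref{r1} applied to $h(\cdot-y)$.
\end{proof}

For $0<s<1$ define
\[
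J_s(x)=\int_0^\infty\Q[A_u^{-s}g_s(x-\xi(u))]du,\qquad x\in\R.
\]

\begin{lemma}\label{joint}
Let $0<s<1$, $0<\theta<s\wedge\varrho$ and $m(t)=\Q[A_t^{-s}e^{-\theta\xi(t)}]$. Then $m(t)\le Cp(t)/t$ for $t\ge1$. Along any sequence satisfying \eqref{ell},
\[
t_nm(t_n)/p(t_n)\to\int e^{-\theta x}J_s(x)\ell(dx).
\]
\end{lemma}

\begin{proof}
Put $k(x)=e^{-\theta x}g_s(x)$ and $\bar k(t)=\Q[k(\xi(t))]$. By \eqref{g} we have $k\in\mathscr E\cap\mathscr H_2$, so $\bar k\le Cp$. Observe that
\begin{equation}\label{twist}
m(t)=e^{at}\P^{(\varrho-\theta)}[A_t^{-s}],\qquad\bar k(t)=e^{at}\P^{(\varrho-\theta)}[g_s(\xi(t))],\qquad a=\Phi(\varrho-\theta)-\Phi(\varrho).
\end{equation}
Thus $m$ is locally bounded on $(0,\infty)$ and integrable at the origin, and \eqref{volt} gives $tm(t)=(m*\bar k)(t)$.

Let $B(T)=\sup_{1\le t\le T}tm(t)/p(t)$, which is finite. For $1\le R\le t\le T$, by \eqref{super} and \eqref{pp},
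\[
\int_0^Rm(u)\bar k(t-u)du\le C_Rp(t),\qquad\int_R^tm(u)\bar k(t-u)du\le CR^{-1/2}B(T)p(t),
\]
where $C$ depends on neither $R$ nor $T$, and $C_R$ does not depend on $T$. Fix $R$ with $CR^{-1/2}\le1/2$. Then $B(T)\le B(R)+C_R+B(T)/2$, so $B$ is bounded. This proves the first assertion, and shows that for all $t\ge R\ge1$,
\[
\Big|\frac{tm(t)}{p(t)}-\int_0^Rm(u)\frac{\bar k(t-u)}{p(t)}du\Big|\le CR^{-1/2}.
\]
In \eqref{shift} we may take $y=\xi(u)$ almost surely. So, along $(t_n)$, the integrand converges to
\[
\Q\Big[A_u^{-s}e^{-\theta\xi(u)}\int k(x-\xi(u))\ell(dx)\Big]=\int e^{-\theta x}\Q[A_u^{-s}g_s(x-\xi(u))]\ell(dx).
\]
It is dominated by $Cm(u)/p(u)$. Letting $n\to\infty$ and then $R\to\infty$ completes the proof.
\end{proof}

\begin{lemma}\label{factor}
For $0<s<1$ and $x\in\R$,
\[
J_s(x)=c(\varrho)\iint(y+e^{-x}z)^{-s}\mu_\varrho(dy)\hat\mu_\varrho(dz).
\]
\end{lemma}

\begin{proof}
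Keep the notation of the previous proof, with $0<\theta<s\wedge\varrho$. By Fubini's theorem,
\[
\int_\R e^{-\theta x}J_s(x)dx=\int_0^\infty m(t)dt\int_\R k(x)dx .
\]
By \eqref{twist} and \eqref{lap}, for $q>a$,
\[
\int_0^\infty e^{-qt}m(t)dt=\Gamma(1-s)\exp\Big\{\int_0^\infty\big(e^{-qt}\bar k(t)-(1-s)e^{-t}\big)\frac{dt}t\Big\}.
\]
At infinity, $m(t)=O(t^{-3/2})$ and $\bar k(t)=O(t^{-1/2})$. The identity therefore extends to $q>0$ by analyticity and to $q=0$ by continuity. A direct computation gives
\[
k(x)=g_{s-\theta}(x)+g_\theta(-x)-1=\big[g_{s-\theta}(x)-e^{x\wedge0}\big]+\big[g_\theta(-x)-e^{(-x)\wedge0}\big]+e^{-|x|}.
\]
Comparing with \eqref{M}, we obtain
\[
\int_0^\infty m(t)dt=\frac{\Gamma(1-s)}{\Gamma(1-s+\theta)\Gamma(1-\theta)}\,c(\varrho)M_\varrho(s-\theta)\hat M_\varrho(\theta).
\]
On the other hand, by Euler's integral for the cotangent,
\[
\int_\R k(x)dx=\int_0^\infty\frac{r^{s-\theta-1}-r^{-\theta}}{1-r}dr=\pi\cot\pi(s-\theta)+\pi\cot\pi\theta=\frac{\pi\sin\pi s}{\sin\pi(s-\theta)\sin\pi\theta}.
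\]
The reflection formula now yields
\[
\int_\R e^{-\theta x}J_s(x)dx=c(\varrho)\frac{\Gamma(\theta)\Gamma(s-\theta)}{\Gamma(s)}M_\varrho(s-\theta)\hat M_\varrho(\theta).
\]
Since
\[
\int_\R e^{-\theta x}(y+e^{-x}z)^{-s}dx=\frac{\Gamma(\theta)\Gamma(s-\theta)}{\Gamma(s)}y^{\theta-s}z^{-\theta},
\]
the two sides of the asserted identity have the same finite Laplace transform on an interval. So they are finite and equal almost everywhere. Each changes by a factor of at most $e^{|r|}$ when $x$ is shifted by $r$. Hence both are continuous, and they agree everywhere.
\end{proof}

\begin{lemma}\label{ui}
If $0<i<1+\lambda_*-\varrho$ and $0<j<1+\varrho$, then $\Q[A_t^{-i}\hat A_t^{-j}]\le Cp(t)/t$ for $t\ge3$. In particular,
\begin{equation}\label{high}
\P[A_t^{-b}]\le Ce^{t\Phi(\varrho)}p(t)/t,\qquad t\ge3,\ \varrho<b<1+\lambda_*.
\end{equation}
\end{lemma}

\begin{proof}
If $i\ge1$, then $\lambda_*>\varrho$, and Lemma~\ref{reduce} under $\Q$ lets us replace $i$ by a number in $(0,1)$ and $t$ by $t-1$. So we may assume $i<1$. By \eqref{dual} and the same lemma for $-\xi$, we may then replace $j$ by some $0<\theta<\varrho\wedge(1-i)$, at the cost of one more unit of time. Now $A_t^{-i}\hat A_t^{-\theta}=A_t^{-(i+\theta)}e^{-\theta\xi(t)}$, so Lemma~\ref{joint} applies. The time shifts are absorbed by \eqref{super}. For \eqref{high} take $i=b-\varrho$ and $j=\varrho$.
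\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Decreasing $\beta$ and increasing $\beta_0$ if necessary, we may assume that $\varrho<\beta\le\beta_0<1+\lambda_*$. Then $F(z)\le C(z^{-\beta}+z^{-\beta_0})$ on $(0,\infty)$.

Take a sequence $(t_n)$ satisfying \eqref{ell}. By Lemmas~\ref{joint} and~\ref{factor} and the continuity theorem, the measures
\[
\frac{t_n}{p(t_n)}\Q\big((A_{t_n},\xi(t_n))\in\cdot\,\big)
\]
converge vaguely on $(0,\infty)\times\R$ to the image of $c(\varrho)\mu_\varrho(dy)\hat\mu_\varrho(dz)\ell(dx)$ under the map $(y,z,x)\mapsto(y+e^{-x}z,x)$. Moreover,
\[
e^{-\varrho\xi(t)}F(A_t)\le C\big(A_t^{\varrho-\beta}+A_t^{\varrho-\beta_0}\big)\hat A_t^{-\varrho},
\]
and these exponents lie in the open set covered by Lemma~\ref{ui}. Therefore
\begin{equation}\label{lim1}
\frac{t_n\P[F(A_{t_n})]}{e^{t_n\Phi(\varrho)}p(t_n)}=\frac{t_n}{p(t_n)}\Q[e^{-\varrho\xi(t_n)}F(A_{t_n})]\to\int e^{-\varrho x}G(x)\ell(dx).
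\end{equation}

For $0<j<b$ we have $(y+e^{-x}z)^{-b}\le y^{j-b}z^{-j}e^{jx}$. Use this with $b\in\{\beta,\beta_0\}$ and $j=\varrho\pm\epsilon$. For small $\epsilon$, the values $M_\varrho(b-j)$ and $\hat M_\varrho(j)$ are finite by Theorem~\ref{main}(1). So $G$ is continuous by dominated convergence, and the positive function $e^{-\varrho x}G(x)$ belongs to $\mathscr E$. By \eqref{ell},
\[
\frac{\P[G(\xi(t_n))]}{e^{t_n\Phi(\varrho)}p(t_n)}=\int e^{-\varrho x}G(x)\ell_{t_n}(dx)\to\int e^{-\varrho x}G(x)\ell(dx)\in(0,\infty).
\]
Every sequence tending to infinity has a subsequence of this kind, so \eqref{weak} follows.

Finally,
\begin{equation}\label{lim2}
\frac{\P(\xi(t_n)\ge0)}{e^{t_n\Phi(\varrho)}p(t_n)}=\int_{[0,\infty)}e^{-\varrho x}\ell_{t_n}(dx).
\end{equation}
This is bounded, and its lower limit is positive because the non-zero $\G$-invariant measure $\ell$ charges $(0,\infty)$. Together with \eqref{lim1}, this proves the two-sided bound. If $\xi$ is non-lattice, then $\ell$ is a multiple of Lebesgue measure. The ratio of \eqref{lim1} to \eqref{lim2} then tends to $\varrho\int e^{-\varrho x}G(x)dx$. Substituting $e^{-x}z$ as a new variable in place of $x$ shows that this equals $D(F)$.
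\end{proof}

For the last two regimes, choose $b\in(\beta\vee\beta_0,1+\lambda_*)$, with $b>\varrho$ if $\varrho<\infty$. Under Condition~\ref{cB}, for every $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{approx}
|F(z)-Kz^{-\beta}|\le\epsilon z^{-\beta}+C_\epsilon z^{-b},\qquad z>0.
\end{equation}
As in Li and Xu (2018), it is then enough to evaluate $\P[A_t^{-\beta}]$ through \eqref{tilt} and to show that $\P[A_t^{-b}]$ is of smaller order.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $\hat w(t)=\Q[e^{-S(t)}]$ and $\hat v$ be the functions $w$ and $v$ for $-\xi$ under $\Q$. By \eqref{tilt} and Theorem~\ref{main}(1) for that process,
\[
\P[A_t^{-\beta}]\sim\hat M_\beta(\beta)e^{t\Phi(\beta)}\hat w(t).
\]
By \eqref{voltw}, $t\hat w(t)\ge\int_0^1\hat w(u)\hat v(t-u)du$ for $t\ge1$. Lemma~\ref{v} and Fatou's lemma give $\liminf t\hat w(t)/\hat v(t)>0$. Since $p=o(\hat v)$, we get $p(t)/t=o(\hat w(t))$. The result follows from \eqref{high} and \eqref{approx}.
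\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
Since $0<\beta<\varrho$, we have $\P^{(\beta)}[\xi(1)]=\Phi'(\beta)<0$. So $A_\infty(-\xi)$ is finite $\P^{(\beta)}$-a.s. By \eqref{tilt}, Lemma~\ref{mom}(2) and dominated convergence,
\[
e^{-t\Phi(\beta)}\P[A_t^{-\beta}]\to\P^{(\beta)}[A_\infty(-\xi)^{-\beta}]\in(0,\infty).
\]
If $\varrho<\infty$, then $\P[A_t^{-b}]=O(e^{t\Phi(\varrho)})$ by \eqref{high}. If $\varrho=\infty$, then $\P[A_t^{-b}]=O(e^{t\Phi(b)})$ by \eqref{tilt}. Both bounds are $o(e^{t\Phi(\beta)})$, and \eqref{approx} completes the proof.
\end{proof}

\section{Survival probability of the CBRE-process}

Let $\{X(t):t\ge0\}$ be a CBRE-process with initial value $x>0$ and stable branching mechanism $\lambda\mapsto c\lambda^{1+\alpha}$, where $c>0$ and $0<\alpha\le1$ are now fixed. For its construction see He et al.\ (2018) and Palau and Pardo (2018). The environment is described by a L\'evy process $\xi$, in such a way that
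\[
\P\big[\exp\{-\lambda X(t)e^{-\xi(t)}\}\,\big|\,\xi\big]=\exp\big\{-x\big(\lambda^{-\alpha}+c\alpha A_t(\alpha\xi)\big)^{-1/\alpha}\big\},\qquad\lambda>0;
\]
see also Li and Xu (2018, Section~5). Letting $\lambda\to\infty$ gives
\[
\P(X(t)>0)=\P[F_x(A_t(\alpha\xi))],\qquad F_x(z)=1-\exp\{-x(c\alpha z)^{-1/\alpha}\}.
\]

In the next theorem $\Phi$, $\varrho$, $\P^{(\theta)}$, $I$ and $S$ refer to $\xi$. The objects $\mu$, $G$, $D$ and $\hat M_{1/\alpha}$ are those of Theorem~\ref{main} for the process $\alpha\xi$ and the function $F_x$.

\begin{theorem}
For every non-deterministic L\'evy environment $\xi$, the following hold as $t\to\infty$.
\begin{enumerate}
\item[\rm(1)] {\rm(Supercritical, critical and heavy-tailed subcritical cases)} If $\varrho=0$, then
\[
\P(X(t)>0)\sim\P[e^{\alpha I(t)}]\int F_x\,d\mu .
\]
\item[\rm(2)] {\rm(Weakly subcritical case)} If $0<\varrho<1$, then $\P(X(t)>0)\sim t^{-1}\P[G(\alpha\xi(t))]$. If in addition $\xi$ is non-lattice, then
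\[
\P(X(t)>0)\sim D(F_x)\,t^{-1}\P(\xi(t)\ge0).
\]
\item[\rm(3)] {\rm(Boundary case)} If $\varrho=1$, then
\[
\P(X(t)>0)\sim x(c\alpha)^{-1/\alpha}\hat M_{1/\alpha}(1/\alpha)\,e^{t\Phi(1)}\P^{(1)}[e^{-\alpha S(t)}].
\]
\item[\rm(4)] {\rm(Strongly subcritical case)} If $\varrho>1$, then
\[
\P(X(t)>0)\sim x(c\alpha)^{-1/\alpha}\P^{(1)}[A_\infty(-\alpha\xi)^{-1/\alpha}]\,e^{t\Phi(1)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The function $F_x$ is bounded and positive, and satisfies Conditions~\ref{cA} and~\ref{cB} with $\beta=1/\alpha$ and $K=x(c\alpha)^{-1/\alpha}$. The Laplace exponent of $\alpha\xi$ is $\Phi(\alpha\,\cdot)$, with minimizer $\varrho/\alpha$. Its Esscher transform with parameter $\theta/\alpha$ is $\P^{(\theta)}$. The result is therefore Theorem~\ref{main} applied to $\alpha\xi$.
\end{proof}

\end{document}
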